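\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\def\soft{\text{\rm soft}}
\def\stiff{\text{\rm stiff}}
\def\hom{\text{\rm hom}}
\def\e{\varepsilon}
\def\dn{\partial^{(\tau)}_n}
\def\s{\mathfrak s}
\def\b{\mathfrak b}
\def\t{\mathfrak t}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Critical-contrast homogenisation as a Ritz approximation]
{Critical-contrast homogenisation as a Ritz approximation:
a short proof of the norm-resolvent asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

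\begin{abstract}
An elementary proof is given of the $O(\e^2)$ norm-resolvent asymptotics of
Cherednichenko, Ershova and Kiselev for periodic PDEs with critical contrast.
Their homogenised operator is shown to be a Ritz approximation of the original
one. The error bound then follows, for all quasimomenta at once, from the
Poincar\'e inequality and Galerkin orthogonality.
\end{abstract}

\maketitle

\section{Introduction}

Periodic composites with strongly dissimilar components can respond to waves in
ways that neither component does, and so they serve as mathematical models of
metamaterials. The basic scalar example is the equation
\begin{equation}\label{eq:problem}
-{\rm div}\bigl(A^\e(\cdot/\e)\nabla u_\e\bigr)-zu_\e=f,
\qquad f\in L^2(\mathbb R^d),\quad d\ge2,
\end{equation}
where the periodic coefficient $A^\e$ is of order one on a ``stiff'' part of the
period cell and of order $\e^2$ on the remaining ``soft'' part. At this critical
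contrast the soft part resonates at frequencies of order one, and the operator
estimates of the uniformly elliptic theory \cite{BS} do not apply.

For soft inclusions in a stiff matrix, the limit spectrum was found by Hempel and
Lienau \cite{HL} and by Zhikov \cite{Zh}, and Friedlander \cite{Fr} studied the
density of states by means of Dirichlet-to-Neumann (DN) maps. Norm-resolvent
estimates of order $O(\e)$ were obtained by Cherednichenko and Cooper \cite{CC}.
Cherednichenko, Ershova and Kiselev \cite{CEK} then constructed, for each
quasimomentum $\tau$, an operator $\mathcal A^{(\tau)}_\hom$ in which the entire
stiff component is replaced by one degree of freedom. Their main result
\cite[Theorem 4.6]{CEK} states that it approximates the corresponding fibre of
\eqref{eq:problem} with a norm-resolvent error $O(\e^2)$, uniformly in $\tau$.
The proof uses a boundary triple, the Kre\u\i n formula, a block inversion of
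the $M$-function, generalised resolvents and their out-of-space extensions. The
same method was carried over to elasticity in \cite{CKVZ}.

The purpose of this paper is to prove that theorem without these tools. We observe
that $\mathcal A^{(\tau)}_\hom$ arises by restricting the original quadratic
form, with no other change, to the functions that are proportional on the stiff
component to the lowest Steklov mode. The proof then has three short steps:
\begin{enumerate}
\item The stiff energy is coercive, uniformly in $\tau$, on the functions whose
trace is orthogonal to that mode (Lemma \ref{lem:gap});
\item Galerkin orthogonality turns this into an $O(\e^2)$ bound on the error of
the restricted problem (Theorem \ref{thm:ritz});
\item One integration by parts shows that the restricted problem is the one
solved by $\mathcal A^{(\tau)}_\hom$ (Lemma \ref{lem:ident}).
\end{enumerate}
Soft and stiff inclusions are treated together and no result of \cite{CEK} is
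used. We do not need $\e$ to be small, the lowest Steklov eigenvalue to be simple,
or its eigenfunction to depend continuously on $\tau$.

We next say what is owed to earlier work. The operator $\mathcal A^{(\tau)}_\hom$,
and with it the choice of the Steklov mode, is due to \cite{CEK}. The closest
work in method is that of Cooper, Kamotski and Smyshlyaev \cite{CKS}. They
approximate abstract problems with forms $\e^{-2}a_\tau+b_\tau$ by restriction to
the null space of $a_\tau$, or to a corrected subspace near a point where the null
space jumps, and they control the error by the coercivity of $a_\tau$ on a
complement. This is also the mechanism of step (2), and we claim no priority for
it; related estimates for large-coupling limits are in \cite{Gr}. For stiff
inclusions our subspace is exactly the null space, so that in this case Theorem
\ref{thm:ritz} is in substance known from \cite{CKS}. For soft inclusions the null
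space jumps at $\tau=0$. A neighbourhood of this point then receives a separate
analysis in \cite{CKS}, which leads to a different approximating operator, with
the uniform error $O(\e)$. Our contribution is the Ritz interpretation of
$\mathcal A^{(\tau)}_\hom$, which provides one splitting of the energy space that
works on the whole dual cell. Step (1) is a form of the classical Neumann
bracketing, {\it cf.} \cite{HL}. Low Steklov modes are also familiar as coarse
spaces in numerical methods for heterogeneous media \cite{NXDS}.

\section{Problem setup and preliminaries}

We regard $Q=[0,1)^d$ as a torus, so that all functions on $Q$ and its subsets
satisfy periodicity conditions. It is divided by a smooth interface $\Gamma$ into
open sets $Q_\soft$ and $Q_\stiff$, and
$$
A^\e=a^2I\ \ \text{on } Q_\stiff,\qquad A^\e=\e^2I\ \ \text{on } Q_\soft,
$$
where $a$ is smooth and positive on $\overline Q_\stiff$. (The main text of
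\cite{CEK} has $a\equiv1$, and the general case is described in its Section 6.)
Following \cite{CEK}, we consider two geometries. In Model I, $Q_\soft$ is an
inclusion with closure in $(0,1)^d$, surrounded by a connected matrix $Q_\stiff$.
In Model II, $Q_\stiff$ is a connected inclusion with closure in $(0,1)^d$. In
either model
$$
S:=Q_\stiff\cap(0,1)^d
$$
is a bounded connected Lipschitz domain in $\mathbb R^d$. In Model I this is
because a thin collar along the faces of the cube is connected and lies in $S$.

Throughout, $C$, $C_0$, $C_1$ are positive constants that depend only on the
geometry and on $a$. For $\sigma>0$, we denote by $K_\sigma$ a compact subset of
$\{z\in\mathbb C:|\Im z|\ge\sigma\}$. Forms are linear in the first argument, and
$\s[u]$ stands for $\s(u,u)$. The norm and the inner product of $H:=L^2(Q)$ carry
no subscript, and those of $L^2(\Gamma)$ carry the subscript $\Gamma$.

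\subsection{Fibre operators and their forms}

Let $\tau\in Q':=[-\pi,\pi)^d$ and $D:=\nabla+{\rm i}\tau$. Rescaling and the
Gelfand transform turn the operator in \eqref{eq:problem} into the direct integral
over $Q'$ of the non-negative self-adjoint operators $A^{(\tau)}_\e$ in $H$ defined
by the closed forms
\begin{equation}\label{eq:form}
\e^{-2}\int_{Q_\stiff}a^2Du\cdot\overline{Dv}+\int_{Q_\soft}Du\cdot\overline{Dv},
\qquad u,v\in H^1(Q).
\end{equation}
These operators are the subject of the theorem. We write the form of
$A^{(\tau)}_\e+1$ as
$$
\t:=\e^{-2}\s+\b,\qquad
\s(u,v):=\int_{Q_\stiff}a^2Du\cdot\overline{Dv},\qquad
\b(u,v):=\int_{Q_\soft}Du\cdot\overline{Dv}+\int_Qu\overline v,
$$
and use $\s$ also for functions defined on $Q_\stiff$ only. As $Q'$ is bounded,
\begin{equation}\label{eq:b}
\|u\|^2\le\b[u]\le C\|u\|^2_{H^1(Q)},\qquad u\in H^1(Q).
\end{equation}

We use the representation theorem for closed forms \cite[Theorem VI.2.1]{Kato}
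and the following textbook facts, see {\it e.g.} \cite{McLean}. The trace map
$H^1(Q_\stiff)\to L^2(\Gamma)$ is compact. Two $H^1$ functions on the two
components with equal traces on $\Gamma$ form a function in $H^1(Q)$. There is a
bounded extension operator $E:H^1(Q_\stiff)\to H^1(Q)$, which has nothing to do with
$\tau$ or $\e$. Finally, the Poincar\'e inequality
$\|Y\|^2_{H^1(S)}\le C\bigl(\|\nabla Y\|_{L^2(S)}^2+|\int_\Gamma Y|^2\bigr)$ holds
for all $Y\in H^1(S)$. Applying it to $Y={\rm e}^{{\rm i}\tau\cdot x}y$, for which
$\nabla Y={\rm e}^{{\rm i}\tau\cdot x}Dy$, we obtain
\begin{equation}\label{eq:poincare}
\|y\|^2_{H^1(Q_\stiff)}\le C\bigl(\s[y]+|\ell(y)|^2\bigr),\qquad
\ell(y):=\int_\Gamma{\rm e}^{{\rm i}\tau\cdot x}y,\qquad y\in H^1(Q_\stiff).
\end{equation}

\subsection{The lowest Steklov mode}

Set
\begin{equation}\label{eq:min}
\nu_\tau:=\min\bigl\{\s[y]:\ y\in H^1(Q_\stiff),\ \|y\|_\Gamma=1\bigr\}.
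\end{equation}
The minimum is attained, since minimising sequences are bounded by
\eqref{eq:poincare} and the trace map is compact. Let $\Psi=\Psi_\tau$ be any
minimiser, and let $\psi=\psi_\tau$ be its trace. The Euler--Lagrange equation reads
\begin{equation}\label{eq:steklov}
\s(\Psi,y)=\nu_\tau\langle\psi,y\rangle_\Gamma\qquad\forall y\in H^1(Q_\stiff).
\end{equation}
This is the weak form of the Steklov problem $D\cdot(a^2D\Psi)=0$ in $Q_\stiff$,
$a^2D\Psi\cdot n=\nu_\tau\Psi$ on $\Gamma$, with $n$ the outward normal. Thus the
minimisers are precisely the normalised eigenfunctions for its lowest eigenvalue.
In the notation of \cite{CEK}, where DN maps are non-positive,
$\mu_\tau=-\nu_\tau$ and $\Pi_\stiff\psi_\tau=\Psi_\tau$.

\section{Norm-resolvent asymptotics}

In this section we compare $A^{(\tau)}_\e$ with its Ritz approximation on the
closed subspace
$$
V:=\bigl\{v\in H^1(Q):\ v|_{Q_\stiff}\in\mathbb C\Psi\bigr\}
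$$
of $H^1(Q)$. It contains $C_0^\infty(Q_\soft)$ and $E\Psi$, so its closure in $H$
is $H_V:=L^2(Q_\soft)\oplus\mathbb C\Psi$. Let $P$ be the orthogonal projection
onto $H_V$, and let $A_V$ be the non-negative self-adjoint operator in $H_V$
defined by the restriction of \eqref{eq:form} to $V$. We consider in $H$ the
operators
$$
R(z):=\bigl(A^{(\tau)}_\e-z\bigr)^{-1},\qquad R_V(z):=(A_V-z)^{-1}P.
$$

\subsection{Coercivity on the stiff component}

\begin{lemma}\label{lem:gap}
For all $\tau\in Q'$ and all $w\in H^1(Q_\stiff)$ with
$\langle w,\psi\rangle_\Gamma=0$, one has
$$
\s(\Psi,w)=0,\qquad \|w\|^2_{H^1(Q_\stiff)}\le C\s[w].
$$
\end{lemma}

\begin{proof}
The equality is \eqref{eq:steklov}. By \eqref{eq:poincare}, the inequality follows
once we show that $\|w\|_\Gamma^2\le C\s[w]$, and for this we may assume that
$\|w\|_\Gamma=1$. Choose $\alpha_1,\alpha_2\in\mathbb C$ with
$|\alpha_1|^2+|\alpha_2|^2=1$ so that $y:=\alpha_1\Psi+\alpha_2w$ satisfies
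$\ell(y)=0$. The functions $\Psi$ and $w$ are orthogonal both in $L^2(\Gamma)$ and
with respect to $\s$, and $\s[\Psi]\le\s[w]$ by \eqref{eq:min}. Hence the trace
inequality and \eqref{eq:poincare} give
\[
1=\|y\|^2_\Gamma\le C\s[y]
=C\bigl(|\alpha_1|^2\s[\Psi]+|\alpha_2|^2\s[w]\bigr)\le C\s[w].\qedhere
\]
\end{proof}

\subsection{The error of the Ritz approximation}

\begin{theorem}\label{thm:ritz}
There is $C_0>0$ such that for all $\e>0$ and $\tau\in Q'$
$$
\bigl\|R(-1)-R_V(-1)\bigr\|_{H\to H}\le C_0\e^2.
$$
\end{theorem}

\begin{proof}
Let $f\in H$, $u:=R(-1)f$, $u_V:=R_V(-1)f$ and $e:=u-u_V$. By definition,
$\t(u,v)=\langle f,v\rangle$ for all $v\in H^1(Q)$, and $u_V\in V$ satisfies the same
identity for all $v\in V$. Therefore
\begin{equation}\label{eq:galerkin}
\t(e,v)=0\quad\forall v\in V,\qquad\qquad \t[e]=\t(u,e)=\langle f,e\rangle.
\end{equation}
Split the error as
$$
e=v+w,\qquad w:=E\bigl(e|_{Q_\stiff}-\langle e,\psi\rangle_\Gamma\Psi\bigr).
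$$
Then $v\in V$ and $\langle w,\psi\rangle_\Gamma=0$. By Lemma \ref{lem:gap} we have
$\s(w,v)=0$, so that $\s(e,v)=\s[v]$ and $\s[w]\le\s[e]$. The same lemma,
\eqref{eq:b} and the boundedness of $E$ then yield
$$
\b[w]\le C_0\,\s[w]\le C_0\,\s[e].
$$
Next, the equality $\t(e,v)=0$ means that $\b(e,v)=-\e^{-2}\s[v]\le0$. Hence
$$
\b[e]=\b(e,v)+\b(e,w)\le\b[e]^{1/2}\,\b[w]^{1/2},
$$
and so $\b[e]\le\b[w]$. Combining these bounds with \eqref{eq:galerkin}, we obtain
\begin{equation}\label{eq:chain}
\|e\|^2\le\b[e]\le C_0\,\s[e]\le C_0\e^2\,\t[e]\le C_0\e^2\|f\|\,\|e\|,
\end{equation}
that is, $\|e\|\le C_0\e^2\|f\|$.
\end{proof}

The resolvent identity transfers the estimate to other values of the spectral
parameter, {\it cf.} the similar step in \cite[Section 2]{CKVZ}.

\begin{corollary}\label{cor:z}
For all $z$ outside the spectra of $A^{(\tau)}_\e$ and $A_V$,
$$
\bigl\|R(z)-R_V(z)\bigr\|_{H\to H}\le C_0\e^2
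\biggl(1+\frac{|z+1|}{\dist(z,\spec A^{(\tau)}_\e)}\biggr)
\biggl(1+\frac{|z+1|}{\dist(z,\spec A_V)}\biggr).
$$
\end{corollary}

\begin{proof}
Put $X:=I+(z+1)R(z)$ and $X_V:=I+(z+1)R_V(z)$. The resolvent identities for the two
operators read $XR(-1)=R(z)$ and $R_V(-1)X_V=R_V(z)$. Thus
$$
X\bigl(R(-1)-R_V(-1)\bigr)X_V=R(z)X_V-XR_V(z)=R(z)-R_V(z),
$$
and it remains to take norms.
\end{proof}

\section{Effective model}

\subsection{The homogenised operator and its self-adjointness}

We recall the operator of \cite[Section 4.2]{CEK}. Let $\Pi_\soft\psi\in
H^1(Q_\soft)$ be the solution of $D^2u=0$ in $Q_\soft$, $u|_\Gamma=\psi$, and set
\begin{equation}\label{eq:dom}
\begin{aligned}
\mathcal D&:=\bigl(H^2(Q_\soft)\cap H^1_0(Q_\soft)\bigr)\dotplus\mathbb C\,\Pi_\soft\psi\\
&\phantom{:}=\bigl\{u\in H^1(Q_\soft):\ D^2u\in L^2(Q_\soft),\ u|_\Gamma\in\mathbb C\psi\bigr\}.
\end{aligned}
\end{equation}
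The first line is $\dom A_{\max}$ of \cite{CEK}. It agrees with the second by the
$H^2$ regularity for the Dirichlet problem in a smooth domain, applied to
$u-\langle u,\psi\rangle_\Gamma\Pi_\soft\psi$. For $u\in\mathcal D$, the co-normal
derivative $\dn u:=-Du\cdot n|_\Gamma$, with $n$ now pointing out of $Q_\soft$,
satisfies Green's formula
\begin{equation}\label{eq:green}
\int_{Q_\soft}Du\cdot\overline{Dv}
=-\int_{Q_\soft}(D^2u)\overline v-\bigl\langle\dn u,v\bigr\rangle_\Gamma,
\qquad v\in H^1(Q_\soft),
\end{equation}
where the last term may be read as the duality of $H^{-1/2}(\Gamma)$ and
$H^{1/2}(\Gamma)$.

\begin{definition}\label{def:hom}
Let $\kappa:=\|\Psi\|_{L^2(Q_\stiff)}$ and $H_\hom:=L^2(Q_\soft)\oplus\mathbb C$.
The operator $\mathcal A^{(\tau)}_\hom$ in $H_\hom$ is given by
\begin{align*}
\dom\mathcal A^{(\tau)}_\hom
&:=\bigl\{(u,\beta)^\top:\ u\in\mathcal D,\ \beta=\kappa\langle u,\psi\rangle_\Gamma\bigr\},\\[0.4em]
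\mathcal A^{(\tau)}_\hom\binom{u}{\beta}
&:=\begin{pmatrix}-D^2u\\[0.3em]
-\kappa^{-1}\bigl\langle\dn u,\psi\bigr\rangle_\Gamma+\e^{-2}\kappa^{-2}\nu_\tau\beta
\end{pmatrix}.
\end{align*}
The partial isometry $\Theta$ of $H$ onto $H_\hom$ is given by
$\Theta f:=\bigl(f|_{Q_\soft},\,\kappa^{-1}\int_{Q_\stiff}f\overline\Psi\bigr)^\top$.
\end{definition}

In \cite{CEK} the constraint is written as $\beta=\Pi_\tau(u|_\Gamma)$, and the
second component as
$-(\Pi_\tau^*)^{-1}\bigl(\mathcal P^{(\tau)}\dn u+\breve\Lambda^\stiff\Pi_\tau^{-1}\beta\bigr)$.
There $\mathcal P^{(\tau)}=\langle\cdot,\psi\rangle_\Gamma\psi$, the operator
$\breve\Lambda^\stiff$ is multiplication by $-\e^{-2}\nu_\tau$, and
$\Pi_\tau:\mathbb C\psi\to\mathbb C$ sends $\psi$ to $\kappa$. Since then
$(\Pi_\tau^*)^{-1}\psi=\kappa^{-1}$, the two definitions coincide.

\begin{lemma}\label{lem:ident}
The map $\Theta|_{H_V}$ is a unitary equivalence between $A_V$ and
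$\mathcal A^{(\tau)}_\hom$. In particular, $\mathcal A^{(\tau)}_\hom$ is
self-adjoint and $R_V(z)=\Theta^*\bigl(\mathcal A^{(\tau)}_\hom-z\bigr)^{-1}\Theta$.
\end{lemma}

\begin{proof}
Clearly $\Theta$ maps $H_V$ unitarily onto $H_\hom$, and $\Theta^*\Theta=P$.
Restriction to $Q_\soft$ identifies $V$ with
$\{v\in H^1(Q_\soft):v|_\Gamma\in\mathbb C\psi\}$. For $v\in V$ write
$c_v:=\langle v,\psi\rangle_\Gamma$, so that $v|_{Q_\stiff}=c_v\Psi$ and
$\Theta v=(v|_{Q_\soft},\kappa c_v)^\top$. By the definition of $A_V$, a function
$u\in V$ lies in $\dom A_V$, with $\Theta A_Vu=(g,\gamma)^\top$, if and only if
\begin{equation}\label{eq:weak}
\int_{Q_\soft}Du\cdot\overline{Dv}+\e^{-2}\nu_\tau c_u\overline{c_v}
=\int_{Q_\soft}g\overline v+\gamma\kappa\overline{c_v}\qquad\forall v\in V.
\end{equation}
For test functions in $C_0^\infty(Q_\soft)$ this says that $-D^2u=g$ in $Q_\soft$,
which implies $u|_{Q_\soft}\in\mathcal D$ by \eqref{eq:dom}. Given this equation,
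\eqref{eq:green} makes \eqref{eq:weak} equivalent to
$$
-\bigl\langle\dn u,\psi\bigr\rangle_\Gamma+\e^{-2}\nu_\tau c_u=\kappa\gamma.
$$
With $\beta=\kappa c_u$, these two equations state exactly that
$\Theta u\in\dom\mathcal A^{(\tau)}_\hom$ and
$\mathcal A^{(\tau)}_\hom\Theta u=(g,\gamma)^\top$.
\end{proof}

\subsection{The homogenisation theorem}

We have arrived at the main result of \cite{CEK}, with an explicit dependence of the
bound on $z$.

\begin{theorem}\label{thm:main}
In Models I and II, for all $\e>0$, $\tau\in Q'$ and $z\in\mathbb C\setminus\mathbb R$,
\begin{equation}\label{eq:main}
\Bigl\|\bigl(A^{(\tau)}_\e-z\bigr)^{-1}
-\Theta^*\bigl(\mathcal A^{(\tau)}_\hom-z\bigr)^{-1}\Theta\Bigr\|_{H\to H}
\le C_0\biggl(1+\frac{|z+1|}{|\Im z|}\biggr)^2\e^2.
\end{equation}
In particular, the left-hand side is $O(\e^2)$ uniformly in $\tau\in Q'$ and
$z\in K_\sigma$.
\end{theorem}

\begin{proof}
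Combine Corollary \ref{cor:z} with Lemma \ref{lem:ident}; both spectra are real.
\end{proof}

\subsection{Spectra and sharpness}

The statements of this subsection supplement Theorem \ref{thm:main} and play no
part in its proof. Let $\lambda_k$ and $\lambda_k^\hom$, $k\ge1$, be the eigenvalues
of $A^{(\tau)}_\e$ and $\mathcal A^{(\tau)}_\hom$, in increasing order and repeated
according to multiplicity.

\begin{corollary}\label{cor:spec}
For all $k$, $\e$ and $\tau$,
\begin{equation}\label{eq:eig}
0\le(1+\lambda_k)^{-1}-(1+\lambda_k^\hom)^{-1}\le C_0\e^2.
\end{equation}
Moreover, let $K\subset\mathbb C$ be compact and $\sigma>0$. For small $\e$, the
left-hand side of \eqref{eq:main} is $O(\e^2)$ uniformly over all $\tau\in Q'$ and
all $z\in K$, real or not, with $\dist(z,\spec\mathcal A^{(\tau)}_\hom)\ge\sigma$.
\end{corollary}

\begin{proof}
The second identity in \eqref{eq:galerkin} and Theorem \ref{thm:ritz} give
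$0\le R(-1)-R_V(-1)\le C_0\e^2$. Both operators are compact, so \eqref{eq:eig}
follows from the min-max principle. If $\lambda_k\le M$ and
$2C_0(1+M)\e^2\le1$, then \eqref{eq:eig} yields
$0\le\lambda_k^\hom-\lambda_k\le2C_0(1+M)^2\e^2$. Take $M=\max_K|z|+\sigma$. For
small $\e$, the values of $z$ in question are then at distance at least $\sigma/2$
from $\spec A^{(\tau)}_\e$, and Corollary \ref{cor:z} applies.
\end{proof}

\begin{proposition}\label{prop:sharp}
For all $\e>0$, $\tau\in Q'$ and $z\in\mathbb C\setminus\mathbb R$, the left-hand
side of \eqref{eq:main} is at least $\e^2/(C_1+\e^2|z|)$. The order $\e^2$ therefore
cannot be improved for any $\tau$.
\end{proposition}

\begin{proof}
Fix a two-dimensional subspace of $C_0^\infty(Q_\stiff)$. It contains a function
$f$ with $\|f\|=1$ that is orthogonal to $\Psi$ in $L^2(Q_\stiff)$. Then
$R_V(z)f=0$, while $f\in\dom A^{(\tau)}_\e$ and $\|A^{(\tau)}_\e f\|\le C_1\e^{-2}$.
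Hence
\[
1=\bigl\langle R(z)f,\bigl(A^{(\tau)}_\e-\bar z\bigr)f\bigr\rangle
\le\bigl(C_1\e^{-2}+|z|\bigr)\bigl\|\bigl(R(z)-R_V(z)\bigr)f\bigr\|.\qedhere
\]
\end{proof}

\section{Concluding remarks}

The chain \eqref{eq:chain} controls gradients as well. Indeed,
$\|e\|^2_{H^1(Q)}\le C(\s[e]+\b[e])\le C\e^2\|f\|\,\|e\|$, so Theorem
\ref{thm:ritz} also holds in the norm of operators from $L^2(Q)$ to $H^1(Q)$, and
no corrector is required.

Smoothness was used only for the first description of $\mathcal D$ in
\eqref{eq:dom} and in Proposition \ref{prop:sharp}. The proofs of Section 3 are
unchanged for a Lipschitz interface and for bounded, measurable, uniformly positive
definite Hermitian matrix coefficients on the two components, with the soft
coefficient scaled by $\e^2$.

Finally, suppose that $S$ consists of $N$ Lipschitz domains, each adjacent to
$\Gamma$. One then defines $V$ using the first $N$ Steklov modes. Inequality
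\eqref{eq:poincare} holds with one functional $\ell_j$ for each of the domains. In
the proof of Lemma \ref{lem:gap} one takes for $y$ a combination of $w$ and the $N$
modes on which all the $\ell_j$ vanish. In the proof of Theorem \ref{thm:ritz} one
subtracts from $e$ its components along all $N$ modes. The same $O(\e^2)$ bound
results, with $N$ degrees of freedom in place of the stiff component.

\end{document}
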